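\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{pr}{Proposition}[section]
\newtheorem{follow}{Corollary}[section]
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\q}{{\mathfrak q}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\db}{\bar\partial}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[P\'olya's inequality for transmission eigenvalues]{P\'olya's Inequality and an Exact Weyl Formula\\ for Planar Interior Transmission Eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the quadratic form of $(\Delta+a)(\Delta+b)$, $0<a<b$, on $H^2_0(\Omega)$, where $\Omega\subset\R^2$ is a bounded simply connected domain. The kernel of this form describes the interior transmission eigenvalues of a homogeneous medium occupying $\Omega$. First, for smooth $\partial\Omega$, we show that the number of non-positive eigenvalues of the form is exactly $(b-a)|\Omega|/4\pi-\sum_j\theta_j/2\pi$, where $\theta_j\in(0,2\pi)$ are the eigenphases of a unitary operator attached to $\partial\Omega$. Next, we deduce that this number never exceeds $(b-a)|\Omega|/4\pi$, with no regularity assumption. Finally, we prove the analogue of P\'olya's conjecture for the transmission problem on star-shaped planar domains: for every constant refractive index $n\neq1$ and every $j\geq1$, the $j$th positive transmission eigenvalue satisfies $k_j^2\geq 4\pi j/(|n-1|\,|\Omega|)$. The constant is optimal.
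\end{abstract}

\maketitle

\section{Introduction}\label{s1}
Let $\Omega\subset\R^2$ be a bounded domain of area $|\Omega|$, and let $n\in(0,\infty)\setminus\{1\}$. A number $k>0$ is an {\em interior transmission eigenvalue} if the problem
\begin{equation}\label{itp}
\Delta w+k^2nw=0,\quad \Delta v+k^2v=0\quad\mbox{in }\Omega,\qquad w-v\in H^2_0(\Omega),
\end{equation}
has a non-zero solution $(w,v)\in L^2(\Omega)^2$. Its multiplicity is the dimension of the space of solutions. These numbers can be read off from scattering data and are used to estimate an unknown medium (see \cite{cch}). Let ${\mathcal N}(k)$ count those lying in $(0,k]$, with multiplicities.

For smooth $\partial\Omega$, the function ${\mathcal N}(k)$ is asymptotically at least as large as the Weyl term $|n-1|\,|\Omega|k^2/4\pi$ (see \cite{lv}). For the Dirichlet Laplacian, P\'olya conjectured that the Weyl term bounds the counting function from above at every energy \cite{po}, and Tang and Wang have recently proved this for simply connected planar domains \cite{tw}. The article is devoted to the same question for the non-self-adjoint problem \eqref{itp}: is it true that
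\begin{equation}\label{main}
{\mathcal N}(k)\leq\frac{|n-1|\,|\Omega|}{4\pi}\,k^2,\qquad k>0\,?
\end{equation}
We do not know of a place where \eqref{main} is recorded as a conjecture, nor of an earlier proof for any domain. We prove it for all star-shaped $\Omega$. For an arbitrary simply connected $\Omega$ we prove it with ${\mathcal N}$ replaced by the signed counting function. We do not treat domains with holes or higher dimensions.

In Section \ref{s2} we introduce a fourth-order quadratic form whose kernel describes the solutions of \eqref{itp}, recall some known results, and study the dependence of its eigenvalues on the domain.

In Section \ref{s3} we reduce the count of these eigenvalues to the boundary. We attach to $\partial\Omega$ a unitary operator in $\ell^2(\Z)$, and express the count exactly through its eigenphases (see Theorem \ref{t1}). The P\'olya-type bound of Theorem \ref{t2} follows.

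Finally, in Section \ref{s4} we prove \eqref{main} (see Theorem \ref{t3}), and give an application to clamped plates under compression (see Corollary \ref{f1}).

\section{The transmission form and its dependence on the domain}\label{s2}
\subsection{Notations}
We identify $\R^2$ with $\C$, and write $\partial=\frac12(\partial_1-i\partial_2)$, $\db=\frac12(\partial_1+i\partial_2)$, and $\T=\R/2\pi\Z$. Scalar products are linear in the first argument, and $S_1$ is the trace class. A {\em smooth Jordan domain} is the interior of a regular $C^\infty$ Jordan curve.

Fix $0<a<b$. For a bounded domain $\Omega$ and $u\in H^2_0(\Omega)$ set
\begin{equation}\label{form}
\q[u]:=\int_\Omega(\Delta u+au)\overline{(\Delta u+bu)}\,dx=\|\Delta u\|^2-(a+b)\|\nabla u\|^2+ab\|u\|^2 .
\end{equation}
This form is closed and lower bounded in $L^2(\Omega)$, and the associated operator has compact resolvent. Let $\mu_1(\Omega)\leq\mu_2(\Omega)\leq\ldots$ be its eigenvalues, let $\K(\Omega)$ be its kernel, and put
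$$
N(\Omega):=\#\{j\,|\,\mu_j(\Omega)\leq0\}.
$$
We write $\mu_j(\Omega;a,b)$ and $N(\Omega;a,b)$ when the parameters vary.

\subsection{Some known results}
If $\{a,b\}=\{k^2,k^2n\}$, then $(w,v)\mapsto w-v$ maps the solutions of \eqref{itp} bijectively onto $\K(\Omega)$. Indeed, $w$ and $v$ are recovered from $u=w-v$ by
$$
(\Delta+k^2)u=k^2(1-n)w,\qquad(\Delta+k^2n)u=k^2(1-n)v .
$$
The existence of positive transmission eigenvalues was proved in \cite{ps,cgh} by showing that the eigenvalues of \eqref{form} change sign as $k$ grows. The classical lower bound is $k^2\geq\lambda_1^D/\max(n,1)$, where $\lambda_1^D$ is the first Dirichlet eigenvalue of $\Omega$ (see \cite{cps,cch}). For smooth $\partial\Omega$, Lakshtanov and Vainberg \cite{lv} proved that
\begin{equation}\label{lv}
\liminf_{k\to\infty}k^{-2}{\mathcal N}(k)\geq\frac{|n-1|\,|\Omega|}{4\pi}.
\end{equation}
We use \eqref{lv} only to see that our constant is optimal.

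{\em Remark}: By the mini-max principle, $N(\Omega)$ does not exceed the number of Dirichlet eigenvalues in $[a,b]$. This does not reduce our problem to P\'olya's inequality, since that number is larger than $(b-a)|\Omega|/4\pi$ when $[a,b]$ is a short interval around an eigenvalue.

A {\em Herglotz wave} with wave number $\kappa>0$ is a function $h=h_0$, where
\begin{equation}\label{herg}
h_j(z):=\int_\T g(\theta)e^{-ij\theta}\exp\Big(\frac{i\kappa}{2}\big(ze^{-i\theta}+\bar ze^{i\theta}\big)\Big)d\theta,\quad j\in\Z,\quad g\in L^2(\T).
\end{equation}
By Parseval's identity, $z\mapsto(h_j(z))_{j\in\Z}$ is a smooth $\ell^2(\Z)$-valued function, and
\begin{equation}\label{chain}
\partial h_j=\frac{i\kappa}{2}h_{j+1},\qquad\db h_j=\frac{i\kappa}{2}h_{j-1}.
\end{equation}
The following fact is well known (see e.g. \cite{cch}).

\begin{lemma}\label{l1}
Let $\Omega$ be a smooth Jordan domain, and let $w\in L^2(\Omega)$ satisfy $\Delta w+\kappa^2w=0$. Then $w$ is a limit of Herglotz waves in $L^2(\Omega)$, and hence in $C^1$ on compact subsets of $\Omega$.
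\end{lemma}
\begin{proof}
Let $f\in L^2(\Omega)$ be orthogonal to all Herglotz waves, and extend it by zero. Then $\hat f$ vanishes on the circle $|\xi|=\kappa$, so the outgoing solution of $(\Delta+\kappa^2)p=f$ has zero far field. By Rellich's lemma and analyticity, $p=0$ in the connected set $\R^2\setminus\overline\Omega$. Thus $p\in H^2_0(\Omega)$, and $f$ is orthogonal to $w$. The last assertion follows from interior elliptic estimates.
\end{proof}

\subsection{Growing domains}
\begin{lemma}\label{l2}
{\rm (i)} If $\Omega'\subset\Omega$, then $\mu_j(\Omega)\leq\mu_j(\Omega')$. The inequality is strict if $\Omega\setminus\Omega'$ has interior points.\\
{\rm (ii)} If $\Omega$ is contained in a sufficiently small disc, then $N(\Omega)=0$.\\
{\rm (iii)} If the domains $\Omega_m$ increase to $\Omega$, then $\mu_j(\Omega_m)\to\mu_j(\Omega)$.
\end{lemma}
\begin{proof}
The inequality in (i) follows from the mini-max principle. Assume that equality holds. Pick $u\neq0$ in the span of the first $j$ eigenfunctions of $\Omega'$, orthogonal to the first $j-1$ eigenfunctions of $\Omega$. Then $\q[u]\leq\mu_j(\Omega)\|u\|^2$, so $u$ is an eigenfunction in $\Omega$. It is therefore real analytic, and cannot vanish on an open subset of $\Omega$.

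Part (ii) holds because $\q>0$ whenever $\lambda_1^D>b$. Part (iii) follows from the density of $C_0^\infty(\Omega)$ in $H_0^2(\Omega)$.
\end{proof}

For a smooth map $\gamma:[t_0,t_1]\times\T\to\C$, $(t,\varphi)\mapsto\gamma_t(\varphi)$, set
$$
J:=\im\big(\overline{\partial_t\gamma}\;\partial_\varphi\gamma\big).
$$
We call $\gamma$ a {\em growing family} if it is injective, $J>0$, and each $\gamma_t$ is the positively oriented boundary of a smooth Jordan domain $\Omega_t$. In this case the domains $\Omega_t$ increase, and $\frac{d}{dt}|\Omega_t|=\int_\T J\,d\varphi$.

The functions $t\mapsto\mu_j(\Omega_t)$ are continuous, as one sees by pulling $\q$ back to a fixed domain along the flow of a smooth extension of $\partial_t\gamma$. By Lemma \ref{l2} (i) they are strictly decreasing. Hence, as in \cite{sm},
\begin{equation}\label{smale}
N(\Omega_{t_1})-N(\Omega_{t_0})=\sum_{t_0<t\leq t_1}\dim\K(\Omega_t).
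\end{equation}

\section{Exact Weyl formula for the transmission form}\label{s3}
\subsection{Statement of the main results}
Let $\{e_j\}_{j\in\Z}$ be the canonical basis of $\ell^2(\Z)$, and let $P_0$ be the orthogonal projection onto $\C e_0$. Define the bilateral weighted shift $T$ by
$$
Te_j:=\sqrt b\,e_{j+1}\quad(j\geq0),\qquad Te_j:=\sqrt a\,e_{j+1}\quad(j\leq-1).
$$
Its self-commutator is positive and has rank one:
\begin{equation}\label{comm}
T^*T-TT^*=(b-a)P_0 .
\end{equation}
For $z\in\C$ introduce the skew-adjoint operator $\A(z):=\frac i2(zT^*+\bar zT)$. Given a smooth closed curve $\gamma:\T\to\C$, let $W$ be the unitary solution of
\begin{equation}\label{ode}
W'(\varphi)=\A(\gamma'(\varphi))W(\varphi),\qquad W(0)=I,
\end{equation}
and set $U_\gamma:=W(2\pi)^*$. An orientation-preserving change of parameter, or a change of base point, replaces $U_\gamma$ by a unitarily equivalent operator. If $\gamma$ is the positively oriented boundary of a smooth Jordan domain $\Omega$, we write $U_\Omega:=U_\gamma$.

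Let $U$ be unitary with $U-I$ compact. The {\em eigenphases} of $U$ are the numbers $\theta\in(0,2\pi)$ such that $e^{i\theta}$ is an eigenvalue of $U$, repeated according to multiplicity. We denote their sum by $\Theta(U)\in[0,\infty]$.

\begin{theorem}\label{t1}
Let $\Omega$ be a smooth Jordan domain, and $0<a<b$. Then $U_\Omega-I\in S_1$, $\Theta(U_\Omega)<\infty$, and
\begin{equation}\label{exact}
N(\Omega;a,b)=\frac{(b-a)|\Omega|}{4\pi}-\frac{\Theta(U_\Omega)}{2\pi}.
\end{equation}
\end{theorem}

\begin{theorem}\label{t2}
Let $\Omega\subset\R^2$ be a bounded simply connected domain, and $0<a<b$. Then
\begin{equation}\label{polya}
N(\Omega;a,b)\leq\frac{(b-a)|\Omega|}{4\pi}.
\end{equation}
\end{theorem}

{\em Remark}: The method comes from the work of Tang and Wang \cite{tw} on the Dirichlet Laplacian. They introduced the transport \eqref{ode} with the unilateral shift in place of $T$, proved the corresponding area formula, and detected Dirichlet eigenvalues by Herglotz approximation. Baur \cite{b2} turned their inequality into an identity, using traces of functions of the monodromy and a comparison with discs \cite{b1}. Lemmas \ref{l3}, \ref{l4}, \ref{l6} and the final comparison argument adapt these steps. The approach of eigenphases to $2\pi$ is also the mechanism of the inside-outside duality in scattering theory \cite{ep,kl}. The new ingredients are the shift $T$, which couples two Helmholtz equations at a single site, the identity of Lemma \ref{l5}, and Proposition \ref{p1}. All proofs are given in full.

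\subsection{Variation of the monodromy}
\begin{lemma}\label{l3}
Let $\gamma:[t_0,t_1]\times\T\to\C$ be smooth, with $J\geq0$. Then there is a smooth family of unitary operators $Z_t$ such that $U_t:=Z_t^*U_{\gamma_t}Z_t$ satisfies
\begin{equation}\label{path}
\partial_tU_t=iQ_tU_t,\qquad Q_t\geq0,\qquad\Tr Q_t=\frac{b-a}{2}\int_\T J\,d\varphi,
\end{equation}
and $t\mapsto Q_t$ is continuous in $S_1$.
\end{lemma}
\begin{proof}
Set $X:=\A(\partial_\varphi\gamma)$ and $Y:=\A(\partial_t\gamma)$. Then $\partial_tX=\partial_\varphi Y$, and \eqref{comm} gives
$$
YX-XY=\frac i2(b-a)JP_0 .
$$
By \eqref{ode},
$$
\partial_\varphi(W^*\partial_tW)=W^*(\partial_tX)W,\qquad\partial_\varphi(W^*YW)=W^*(\partial_\varphi Y+YX-XY)W .
$$
Subtract these identities and integrate over $[0,2\pi]$. With $V:=W(2\pi)$ and $Y_0:=Y|_{\varphi=0}$, we get
$$
V^*\partial_tV-V^*Y_0V+Y_0=-i\widetilde Q,\qquad\widetilde Q:=\frac{b-a}{2}\int_0^{2\pi}J\,W^*P_0W\,d\varphi .
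$$
Let $Z_t$ solve $\partial_tZ_t=Y_0Z_t$, $Z_{t_0}=I$, and put $Q_t:=Z_t^*\widetilde QZ_t$. Then $\partial_t(Z_t^*VZ_t)=-i(Z_t^*VZ_t)Q_t$. Taking adjoints, we obtain \eqref{path}.
\end{proof}

\begin{lemma}\label{l4}
Let $U_t$ be as in Lemma \ref{l3}, and assume that $U_{t_0}-I\in S_1$ and $\Theta(U_{t_0})<\infty$.\\
{\rm (i)} We have $U_t-I\in S_1$, and $\Theta(U_t)\leq\Theta(U_s)+\int_s^t\Tr Q_\tau\,d\tau$ for $s\leq t$.\\
{\rm (ii)} Let $t_*\in(t_0,t_1]$. Suppose that for every $\delta>0$ the operator $U_s$ has at least $m$ eigenphases in $(2\pi-\delta,2\pi)$, for all $s<t_*$ close enough to $t_*$. Then
$$
\liminf_{s\uparrow t_*}\Theta(U_s)\geq\Theta(U_{t_*})+2\pi m .
$$
\end{lemma}
\begin{proof}
Integrating \eqref{path}, we find that $U_t-I$ is a $C^1$ function with values in $S_1$. Let ${\mathcal G}$ be the set of $g\in C_0^\infty(0,2\pi)$ with $0\leq g(\theta)\leq\theta$ and $g'\leq1$. We regard $g$ and $g'$ as functions of $e^{i\theta}$. Any finite set of eigenphases lies in an interval on which some $g\in{\mathcal G}$ is as close to $\theta$ as we wish. Therefore,
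\begin{equation}\label{sup}
\Theta(U)=\sup_{g\in{\mathcal G}}\Tr g(U).
\end{equation}
Write $g=\sum_lc_l(e^{il\theta}-1)$ with rapidly decaying $c_l$. Since $\frac{d}{dt}\Tr(U_t^l-I)=il\Tr(U_t^lQ_t)$, we have
$$
\frac{d}{dt}\Tr g(U_t)=\Tr\big(g'(U_t)Q_t\big)\leq\Tr Q_t .
$$
Together with \eqref{sup}, this proves (i).

To prove (ii), fix $\eps>0$ and pick $g\in{\mathcal G}$ with $\Tr g(U_{t_*})\geq\Theta(U_{t_*})-\eps$. Choose $\delta\in(0,\eps)$ such that $g=0$ on $(2\pi-\delta,2\pi)$. For $s<t_*$ close to $t_*$ we have $\Theta(U_s)\geq\Tr g(U_s)+(2\pi-\delta)m$. Let $s\uparrow t_*$, and then $\eps\downarrow0$.
\end{proof}

Let $\Omega$ be a smooth Jordan domain, and let $F$ map the unit disc conformally onto $\Omega$. Then $F$ extends to a diffeomorphism of the closures, and we may consider the {\em radial family}
\begin{equation}\label{radial}
\gamma_t(\varphi):=F(te^{i\varphi}),\qquad t\in[0,1].
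\end{equation}
Here $J=t|F'|^2$ and $U_{\gamma_0}=I$. By Lemmas \ref{l3} and \ref{l4} (i), we have $U_\Omega-I\in S_1$ and
\begin{equation}\label{M}
M(\Omega):=\frac{(b-a)|\Omega|}{4\pi}-\frac{\Theta(U_\Omega)}{2\pi}\geq0 .
\end{equation}
The same lemmas show that $M(\Omega_t)$ is non-decreasing along every growing family. Our goal is to prove that $M=N$.

\subsection{Detection of the kernel by the eigenphases}
Let $\Omega$ be a smooth Jordan domain with positively oriented boundary $\gamma$. For $w,v\in C^\infty(\overline\Omega)$ satisfying
\begin{equation}\label{pair}
\Delta w+bw=0,\qquad\Delta v+av=0,
\end{equation}
set $d:=w-v$, and
\begin{align*}
\E(\Omega)&:=\int_\Omega\big((b-a)|w|^2+a|d|^2-4|\db d|^2\big)dx,\\
\rho(\Omega)&:=\int_{\partial\Omega}\Big(|\db d|+\frac{\sqrt a}{2}|d|\Big)|dz| .
\end{align*}
By \eqref{pair},
$$
\partial(\bar w\,\db d)-\db(d\,\partial\bar v)=|\db d|^2-\frac14\big((b-a)|w|^2+a|d|^2\big).
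$$
Since $dz\wedge d\bar z=-2i\,dx$, the Stokes theorem gives
\begin{equation}\label{stokes}
\int_\gamma\big(\bar w\,(\db d)\,d\bar z+(d\cdot\partial\bar v)\,dz\big)=\frac i2\,\E(\Omega).
\end{equation}
Assume now that $w$ and $v$ are Herglotz waves with wave numbers $\sqrt b$ and $\sqrt a$. Using the notation \eqref{herg}, we glue one half of each sequence into the vector
\begin{equation}\label{y}
y(\varphi):=\sum_{j\geq0}w_j(\gamma(\varphi))e_j+\sum_{j\leq-1}v_j(\gamma(\varphi))e_j\in\ell^2(\Z).
\end{equation}

\begin{lemma}\label{l5}
The vector \eqref{y} satisfies
\begin{equation}\label{r}
r:=y'-\A(\gamma')y=\overline{\gamma'}\,(\db d)\,e_0-\frac{i\sqrt a}{2}\,\gamma'\,d\;e_{-1},
\end{equation}
where $d$ and $\db d$ are evaluated at $\gamma(\varphi)$. Moreover,
\begin{equation}\label{two}
\|(U_\gamma-I)y(0)\|\leq\rho(\Omega),\qquad
\Big|\langle(U_\gamma-I)y(0),y(0)\rangle-\frac i2\E(\Omega)\Big|\leq\frac12\rho(\Omega)^2 .
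\end{equation}
\end{lemma}
\begin{proof}
By \eqref{chain}, the components of $r$ with $j\geq1$ and $j\leq-2$ vanish. For $j=0$ we have
$$
y_0'=\gamma'\partial w+\overline{\gamma'}\,\db w,\qquad(\A(\gamma')y)_0=\gamma'\partial w+\overline{\gamma'}\,\db v .
$$
For $j=-1$ we have
$$
y_{-1}'=\frac{i\sqrt a}{2}\big(\gamma'v+\overline{\gamma'}v_{-2}\big),\qquad(\A(\gamma')y)_{-1}=\frac{i\sqrt a}{2}\big(\gamma'w+\overline{\gamma'}v_{-2}\big).
$$
This proves \eqref{r}, and shows that $\int_0^{2\pi}\|r\|\,d\varphi\leq\rho(\Omega)$. Since $(W^*y)'=W^*r$ and $y$ is periodic,
$$
(U_\gamma-I)y(0)=\int_0^{2\pi}W^*r\,d\varphi,\qquad y(0)=W(\varphi)^*y(\varphi)-\int_0^\varphi W^*r\,d\varphi' .
$$
The first identity gives the first estimate in \eqref{two}. The two identities together give
$$
\Big|\langle(U_\gamma-I)y(0),y(0)\rangle-\int_0^{2\pi}\langle r,y\rangle\,d\varphi\Big|\leq\frac12\rho(\Omega)^2 .
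$$
Finally, $\partial\bar v=-\frac{i\sqrt a}{2}\overline{v_{-1}}$ by \eqref{chain}. Hence $\int_0^{2\pi}\langle r,y\rangle\,d\varphi$ is the left-hand side of \eqref{stokes}.
\end{proof}

The bounds \eqref{two} do not contain $\|y(0)\|$. This matters, because the Herglotz waves which approximate a transmission eigenfunction may have very large densities.

\begin{pr}\label{p1}
Let $\gamma$ be a growing family, $t_*\in(t_0,t_1]$, and $m:=\dim\K(\Omega_{t_*})$. Then for every $\delta>0$ the operator $U_{\Omega_s}$ has at least $m$ eigenphases in $(2\pi-\delta,2\pi)$, for all $s<t_*$ close enough to $t_*$.
\end{pr}
\begin{proof}
Write $\K:=\K(\Omega_{t_*})$, and assume $m\geq1$. By elliptic regularity for the clamped problem, $\K\subset C^\infty(\overline{\Omega_{t_*}})$. For $u\in\K$ set $w:=(\Delta+a)u$ and $v:=(\Delta+b)u$. Then \eqref{pair} holds, and $d=-(b-a)u$ vanishes on $\partial\Omega_{t_*}$ together with its gradient. By \eqref{stokes},
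\begin{equation}\label{zero}
\E(\Omega_{t_*})=0 .
\end{equation}
Put $\eta:=t_*-s$ and $\Sigma:=\Omega_{t_*}\setminus\overline{\Omega_s}$. Below, the positive constants $c$ and $C$ are independent of $u$ and of small $\eta$.

First, we estimate $d$ in the layer $\Sigma$. In the coordinates $(\sigma,\varphi)\mapsto\gamma_{t_*-\sigma}(\varphi)$ we have
$$
d=\tfrac12\sigma^2f(\varphi)+\tfrac16\sigma^3g(\varphi)+\sigma^4h(\sigma,\varphi),
$$
where $f,g,h$ are smooth and depend linearly on $u$. Consequently,
$$
\Delta d=pf+\sigma(pg+Bf)+O(\sigma^2\|u\|).
$$
Here $p(\varphi)>0$ is the coefficient of $\partial_\sigma^2$ in the Laplacian at $\sigma=0$, and $B$ is a first-order differential operator in $\varphi$.

If $f=g=0$, then all derivatives of $u$ up to order three vanish on $\partial\Omega_{t_*}$. The extension of $u$ by zero then solves $(\Delta+a)(\Delta+b)u=0$ in $\R^2$, so it is analytic, and $u=0$. As $\K$ is finite dimensional, it follows that
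$$
\|f\|_{L^2(\T)}+\|pg+Bf\|_{L^2(\T)}\geq c\|u\|,\qquad\|f\|_{C^1(\T)}\leq C\|f\|_{L^2(\T)} .
$$
Introduce on $\K$ the norm
$$
|u|_\eta:=\big(\|f\|_{L^2(\T)}^2+\eta^2\|u\|^2\big)^{1/2}.
$$
Using the inequality $\int_0^\eta|\alpha+\sigma\beta|^2d\sigma\geq c(\eta|\alpha|^2+\eta^3|\beta|^2)$, $\alpha,\beta\in\C$, we obtain
\begin{equation}\label{layer}
\int_\Sigma|\Delta d|^2dx\geq c\,\eta\,|u|_\eta^2,\qquad\sup_\Sigma\big(|d|+|\nabla d|\big)\leq C\eta\,|u|_\eta .
\end{equation}
By \eqref{pair}, we have $(b-a)w=-\Delta d-ad$. Since the area of $\Sigma$ is $O(\eta)$, relations \eqref{zero} and \eqref{layer} imply
\begin{equation}\label{est}
\E(\Omega_s)\leq-c\,\eta\,|u|_\eta^2,\qquad\rho(\Omega_s)\leq C\eta\,|u|_\eta .
\end{equation}

Next, fix $s$ and a basis of $\K$. By Lemma \ref{l1}, we can approximate the pairs $(w,v)$ of the basis elements by pairs of Herglotz waves in $C^1(\overline{\Omega_s})$. Extend this choice linearly to $\K$. If the approximation is close enough, depending on $s$, then \eqref{est} holds for the approximating pairs with $c/2$ and $2C$ in place of $c$ and $C$.

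Let $y_u:=y(0)$ be the corresponding vector \eqref{y} on the curve $\gamma_s$, and set $U:=U_{\gamma_s}$. The map $u\mapsto y_u$ is linear. After a change of the constants, Lemma \ref{l5} yields
$$
-\im\langle Uy_u,y_u\rangle\geq c\,\eta\,|u|_\eta^2,\qquad\|(U-I)y_u\|^2\leq C\eta^2|u|_\eta^2 .
$$
Thus, with $\Lambda:=c/(2C\eta)$, the form of the compact self-adjoint operator
$$
-\im U-\Lambda(U-I)^*(U-I)
$$
is positive definite on a subspace of dimension $m$. This operator therefore has at least $m$ positive eigenvalues. In other words, $U$ has at least $m$ eigenphases with $-\sin\theta>4\Lambda\sin^2(\theta/2)$, i.e. with $\cot(\theta/2)<-2\Lambda$. It remains to note that $\Lambda\to\infty$ as $s\uparrow t_*$.
\end{proof}

\begin{pr}\label{p2}
Along every growing family, $M(\Omega_t)-N(\Omega_t)$ is non-decreasing.
\end{pr}
\begin{proof}
The function $M(\Omega_t)$ is non-decreasing. By Proposition \ref{p1} and Lemma \ref{l4} (ii), its jump from the left at any $t_*$ is at least $\dim\K(\Omega_{t_*})$. Now apply \eqref{smale}.
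\end{proof}

\subsection{The case of a disc}
Let $D_R$ be the disc of radius $R$ centred at the origin.

\begin{lemma}\label{l6}
We have $M(D_R)\leq N(D_R)$ for every $R>0$.
\end{lemma}
\begin{proof}
Define the self-adjoint operator $L$ by $Le_j=je_j$, and set
$$
K_R:=L-\frac{iR}{2}(T-T^*).
$$
For $\gamma_R(\varphi)=Re^{i\varphi}$ we have $\A(\gamma_R')=\frac R2e^{-i\varphi L}(T-T^*)e^{i\varphi L}$. Therefore,
$$
W(\varphi)=e^{-i\varphi L}e^{i\varphi K_R},\qquad U_{\gamma_R}=e^{-2\pi iK_R}.
$$
The operator $K_R$ has compact resolvent. For $R>0$ its eigenvalue equation is a three-term recurrence with non-zero off-diagonal coefficients. The weighted Wronskian of two solutions has constant modulus, so two solutions which are square summable at the same end of $\Z$ are proportional. In particular, the eigenvalues of $K_R$ are simple.

By analytic perturbation theory \cite[Theorem VII.3.9]{ka}, $K_R$ has an orthonormal eigenbasis $\{f_j(R)\}_{j\in\Z}$ and eigenvalues $\kappa_j(R)$, both analytic in $R$, with $\kappa_j(0)=j$. Apply Lemma \ref{l3} to the family $\gamma_R$, $R\geq0$. The vector $\psi_j:=Z_R^*f_j(R)$ satisfies $U_R\psi_j=e^{-2\pi i\kappa_j}\psi_j$. Differentiating $\langle U_R\psi_j,\psi_j\rangle$, we get
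$$
-2\pi\kappa_j'=\langle Q_R\psi_j,\psi_j\rangle\geq0 .
$$
Summing over $j$ and integrating in $R$, we find that
$$
\sum_{j\in\Z}\big(j-\kappa_j(R)\big)=\frac{(b-a)|D_R|}{4\pi},
$$
all the terms being non-negative. The eigenphases of $U_{\gamma_R}$ are the non-zero fractional parts of these terms, multiplied by $2\pi$. Hence, by the intermediate value theorem,
\begin{equation}\label{floor}
M(D_R)=\sum_{j\in\Z}\lfloor j-\kappa_j(R)\rfloor\leq\sum_{0<t\leq R}\#\{j\,|\,\kappa_j(t)\in\Z\}.
\end{equation}

Assume now that $K_tf=lf$ with $t>0$, $l\in\Z$, and $f\neq0$. Then $W(\varphi)f$ has components $e^{i(l-j)\varphi}f_j$. Let $w^0$ and $v^0$ be the Herglotz waves with density $e^{il\theta}$ and wave numbers $\sqrt b$ and $\sqrt a$. We have
$$
w^0_j(te^{i\varphi})=2\pi i^{l-j}J_{l-j}(\sqrt b\,t)\,e^{i(l-j)\varphi},
$$
where $J_l$ is the Bessel function, and similarly for $v^0_j$. By \eqref{chain}, the non-zero square summable sequence $(w^0_j(t))_{j\geq0}$ satisfies the rows $j\geq1$ of the recurrence $K_tf=lf$. Likewise, $(v^0_j(t))_{j\leq0}$ satisfies the rows $j\leq-1$. Thus there are constants $c_1,c_2$ such that
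$$
f_j=c_1w_j^0(t)\quad(j\geq0),\qquad f_j=c_2v^0_j(t)\quad(j\leq0).
$$
For $w=c_1w^0$ and $v=c_2v^0$, the vector \eqref{y} coincides with $W(\varphi)f$, so that $r=0$. By \eqref{r}, $d=\db d=0$ on $\partial D_t$, and hence $d\in\K(D_t)$. Moreover, $d\neq0$, since otherwise \eqref{pair} would give $w=v=0$ and $f=0$.

The angular dependence of $d$ is $e^{il\varphi}$. Therefore distinct integer eigenvalues of $K_t$ produce linearly independent elements of $\K(D_t)$. By \eqref{floor}, \eqref{smale}, and Lemma \ref{l2} (ii),
$$
M(D_R)\leq\sum_{0<t\leq R}\dim\K(D_t)=N(D_R).\qedhere
$$
\end{proof}

\subsection{Proof of Theorems \ref{t1} and \ref{t2}}
Let $\Omega$ be a smooth Jordan domain. The radial family \eqref{radial} is a growing family on $[t_0,1]$ for every $t_0\in(0,1)$. For small $t_0$ we have $N(\Omega_{t_0})=0\leq M(\Omega_{t_0})$ by Lemma \ref{l2} (ii) and \eqref{M}. Proposition \ref{p2} then gives $M(\Omega)-N(\Omega)\geq0$.

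Next, choose $R$ with $\overline\Omega\subset D_R$. Map a round annulus conformally onto $D_R\setminus\overline\Omega$, with the inner circle going to $\partial\Omega$. The map extends to a diffeomorphism of the closures, and the images of the concentric circles form a growing family from $\Omega$ to $D_R$. By Proposition \ref{p2} and Lemma \ref{l6},
$$
M(\Omega)-N(\Omega)\leq M(D_R)-N(D_R)\leq0 .
$$
Thus $M(\Omega)=N(\Omega)$, which proves Theorem \ref{t1}.

Let now $\Omega$ be any bounded simply connected domain, and assume $\mu_j(\Omega;a,b)\leq0$. For $\eps\in(0,a)$, replacing $(a,b)$ by $(a-\eps,b+\eps)$ subtracts $(\eps(b-a)+\eps^2)\|u\|^2$ from $\q[u]$. Hence $\mu_j(\Omega;a-\eps,b+\eps)<0$.

The images of the discs $D_t$, $t<1$, under a Riemann map are smooth Jordan domains which increase to $\Omega$. By Lemma \ref{l2} (iii), one of them, say $\Omega'$, satisfies $\mu_j(\Omega';a-\eps,b+\eps)<0$. Then \eqref{exact} yields
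$$
j\leq\frac{(b-a+2\eps)|\Omega'|}{4\pi}\leq\frac{(b-a+2\eps)|\Omega|}{4\pi}.
$$
Letting $\eps\downarrow0$, we arrive at \eqref{polya}. \qed

\section{Applications to transmission eigenvalues and compressed plates}\label{s4}
Fix $n\in(0,\infty)\setminus\{1\}$, and set $n_-:=\min(n,1)$, $n_+:=\max(n,1)$. For $k>0$ put
$$
m_j(k):=\mu_j(\Omega;k^2n_-,k^2n_+),\qquad{\mathcal S}(k):=\#\{j\,|\,m_j(k)\leq0\}.
$$
The functions $m_j$ are continuous, and $m_1(k)>0$ for small $k$. The multiplicity of $k$ as a transmission eigenvalue is the number of indices $j$ with $m_j(k)=0$. Thus ${\mathcal S}$ is the signed counting function of the positive transmission eigenvalues: a zero of $m_j$ contributes $+1$ or $-1$ according to the direction of the sign change. Evidently, ${\mathcal S}\leq{\mathcal N}$.

\begin{theorem}\label{t3}
Let $\Omega\subset\R^2$ be a bounded simply connected domain, and let $n\in(0,\infty)\setminus\{1\}$.\\
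{\rm (i)} We have
$$
{\mathcal S}(k)\leq\frac{|n-1|\,|\Omega|}{4\pi}\,k^2,\qquad k>0 .
$$
If $\Omega$ is a smooth Jordan domain, then the difference of the two sides is $\Theta(U_\Omega)/2\pi$, where $U_\Omega$ is taken with $a=k^2n_-$ and $b=k^2n_+$.\\
{\rm (ii)} Assume that $\Omega$ is star-shaped. Then ${\mathcal N}={\mathcal S}$, and \eqref{main} holds. Equivalently, the positive transmission eigenvalues $k_1\leq k_2\leq\ldots$, repeated according to multiplicity, satisfy
\begin{equation}\label{kj}
k_j^2\geq\frac{4\pi j}{|n-1|\,|\Omega|},\qquad j\geq1 .
\end{equation}
\end{theorem}
\begin{proof}
Part (i) follows from Theorems \ref{t1} and \ref{t2}. To prove (ii), take the origin to be a centre of the star. A change of variables gives
$$
m_j(k)=k^4\mu_j(k\Omega;n_-,n_+).
$$
If $k<k'$, then $k\Omega\subset k'\Omega$, and $k'\Omega\setminus k\Omega$ has interior points because $\Omega$ is bounded. By Lemma \ref{l2} (i), $k^{-4}m_j(k)$ is strictly decreasing. Hence $m_j$ has exactly one zero in $(0,k]$ if $m_j(k)\leq0$, and none otherwise. This means that ${\mathcal N}(k)={\mathcal S}(k)$.
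\end{proof}

{\em Remarks}: (i) By \eqref{lv}, on a smooth star-shaped domain we have $k_j^2/j\to4\pi/(|n-1|\,|\Omega|)$ as $j\to\infty$. So the constant in \eqref{kj} cannot be improved for any such domain and any $n$.\\
(ii) At every transmission eigenvalue we have ${\mathcal S}(k)\geq1$. Therefore \eqref{kj} with $j=1$ holds on all bounded simply connected domains. Unlike the bound $k_1^2\geq\lambda_1^D/n_+$, it tends to infinity as $n\to1$. Similarly, the first zero of $m_j$, which is the $j$th eigenvalue produced by the method of \cite{ps,cgh}, satisfies \eqref{kj} on all such domains.\\
(iii) If $\Omega$ is not star-shaped, our argument does not exclude zeros of $m_j$ crossed in the opposite direction. We do not know whether \eqref{main} holds for ${\mathcal N}$ itself in that case.

\medskip
Finally, let $\Gamma_1(\tau)\leq\Gamma_2(\tau)\leq\ldots$ be the eigenvalues of the clamped plate under compression $\tau>0$, i.e. of the form $\|\Delta u\|^2-\tau\|\nabla u\|^2$ on $H^2_0(\Omega)$.

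\begin{follow}\label{f1}
Let $\Omega\subset\R^2$ be a bounded simply connected domain. Then
$$
\Gamma_j(\tau)\geq\Big(\frac{2\pi j}{|\Omega|}\Big)^2-\frac{\tau^2}{4},\qquad1\leq j\leq\frac{\tau|\Omega|}{4\pi}.
$$
\end{follow}
\begin{proof}
The number $\Gamma_j(\tau)+\tau^2/4$ is the $j$th eigenvalue of the form $\|(\Delta+\tau/2)u\|^2$. It is positive, since the Helmholtz equation has no non-zero compactly supported solutions, and we write it as $\lambda^2$ with $\lambda>0$. If $\lambda\geq\tau/2$, then $\lambda\geq2\pi j/|\Omega|$ by the restriction on $j$. Otherwise, $\mu_j(\Omega;\tau/2-\lambda,\tau/2+\lambda)=0$, and Theorem \ref{t2} gives $j\leq\lambda|\Omega|/2\pi$.
\end{proof}

\end{document}
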